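\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Sharp laws for the maximum point]{Sharp laws for the maximum point of one-bubble solutions of the energy-critical heat equation in $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximum point $z(t)$ of global one-bubble solutions in dimension five. For the tails considered by Harada and Zhang, we prove existence for every finite-energy decay rate of the odd part, and find the asymptotics of every one-bubble solution with such a tail. For arbitrary finite-energy data we show that $\int^\infty|z(t)|^{1/2}t^{-5/4}dt<\infty$, and that $z(t)$ converges if the maximum value stays away from zero. Both statements are sharp.
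\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $f(u)=|u|^{4/3}u$. We are concerned with the Cauchy problem
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(u)\ \text{ in }\R^5\times(0,\infty),\qquad u(\cdot,0)=u_0\in\dot H^1\cap L^\infty .
\end{equation}
Its positive steady states are the Aubin-Talenti bubbles
\[
U_{\la,\xi}(x)=\la^{-3/2}U\Big(\frac{x-\xi}{\la}\Big),\qquad U(y)=15^{3/4}(1+|y|^2)^{-3/2}.
\]
We call a global solution a \emph{one-bubble solution} if $\inf_{\la,\xi}\|u(t)-U_{\la,\xi}\|_{\dot H^1}\to0$ as $t\to\infty$. For large $t$, such a solution has exactly one maximum point $z(t)$ (Lemma \ref{centre}). The following is known about the parameters of the bubble in $\R^n$.
\begin{itemize}
\item For $n\ge7$, both $\la$ and $\xi$ converge, by Collot-Merle-Rapha\"el \cite{CMR}. Kim-Merle \cite{KM} treat several bubbles.
\item For $n=6$, the same holds for data in $H^1$, by Harada \cite{H}.
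\item For $n=5$, a radial tail $|x|^{-\gamma}$ with $\frac32<\gamma<2$ can produce $\la\sim t^{2-\gamma}$. Fila-King \cite{FK} predicted this rate, and Li-Wei-Zhang-Zhou \cite{LWZZ} constructed such solutions.
\end{itemize}
Recently Harada and Zhang \cite[Theorem 1.1]{HZ} set the center in motion when $n=5$. By the gluing method they built a solution with
\begin{equation}\label{tail}
u_0(x)=|x|^{-\gamma_1}+c_\sharp x_1|x|^{-\gamma_2-1}+O(|x|^{-3})\quad\text{as }|x|\to\infty,\qquad c_\sharp\ne0,
\end{equation}
under the restriction
\begin{equation}\label{HZ}
\tfrac32<\gamma_1<2,\qquad \tfrac1{11}(3+9\gamma_1)<\gamma_2<\tfrac13(5\gamma_1-3).
\end{equation}
Its center escapes if $3\gamma_1+\gamma_2\le7$. If also $\gamma_2<\gamma_1$, so do its maximum points. This suggests the following question.

\medskip\noindent
\textbf{Question.} \textit{For which tails does $z(t)$ escape? How fast can it move, along which paths, and can the bubble keep its height on the way?}
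\medskip

Put $Z_j=\partial_jU$ for $1\le j\le5$ and $Z_6=\frac32U+y\cdot\nabla U$. Define the positive constants
\[
A=\frac{3\int U^{7/3}}{4\int Z_6^2},\quad B=\frac{\int U^{7/3}}{\int Z_1^2},\quad C_1(\gamma)=(e^{\Delta}|x|^{-\gamma})(0),\quad C_2(\gamma)=\partial_1e^{\Delta}(x_1|x|^{-\gamma-1})(0).
\]
The first theorem removes the restriction on $\gamma_2$ and applies to all one-bubble solutions, with no symmetry assumed.

\begin{theorem}\label{T1}
Let $\frac32<\gamma_1<2$, $\gamma_2>\frac32$, $m=\frac12(7-3\gamma_1-\gamma_2)$ and $D=\big(\frac{2AC_1(\gamma_1)}{2-\gamma_1}\big)^2$. There is a one-bubble solution, symmetric about the $x_1$-axis, that satisfies \eqref{tail}. For every one-bubble solution satisfying \eqref{tail} there are $\theta>0$, $z_*\in\R^5$ and $C^1$ functions $\la,\xi$ with the following properties as $t\to\infty$.
\begin{itemize}
\item[(i)] $\la(t)=Dt^{2-\gamma_1}(1+O(t^{-\theta}))$.
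\item[(ii)] If $\gamma_2<\gamma_1+1$, then both $z(t)$ and $\xi(t)$ have the expansion
\[
z_*+O(t^{m-\theta})+c_\sharp BC_2(\gamma_2)D^{3/2}e_1\begin{cases}t^m/m&\text{if }m\ne0,\\ \ln t&\text{if }m=0.\end{cases}
\]
If $\gamma_2\ge\gamma_1+1$, they converge. Thus $|z(t)|\to\infty$ if and only if $3\gamma_1+\gamma_2\le7$.
\item[(iii)] $|u-U_{\la,\xi}-e^{t\Delta}u_0|\ls\big(t^{-\gamma_1/2}+t^{1-\frac76\min\{\gamma_1,\gamma_2\}}\big)\jb{x/\sqrt t}^{-3}$.
\end{itemize}
If instead $\gamma_1\ge2$ and $\gamma_2>\frac32$, then $z(t)$ converges for every one-bubble solution satisfying \eqref{tail}.
\end{theorem}

The second theorem has no hypothesis on the tail.

\begin{theorem}\label{T2}
Every one-bubble solution has the following properties.
\begin{itemize}
\item[(i)] $\displaystyle\int^\infty\Big(\frac{|z(t)|}{\sqrt t}\Big)^{1/2}\frac{dt}t<\infty$.
\item[(ii)] If $\liminf_{t\to\infty}\|u(t)\|_\infty>0$, then $z(t)$ converges. Otherwise $\liminf_{t\to\infty}|z(t)|\,\|u(t)\|_\infty^{2/3}=0$.
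\end{itemize}
\end{theorem}

The width of the bubble is comparable to $\|u\|_\infty^{-2/3}$. So an escaping bubble must flatten and cover the origin at arbitrarily late times. The third theorem shows that the integral test is exact, and that the flattening need not take place at all late times.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(i)] Let $\ell>0$ be $C^1$ and nonincreasing, with $t\ell'(t)/\ell(t)\to0$ and $\int^\infty\ell^{1/2}\,dt/t<\infty$. There is a positive one-bubble solution with $z(t)=\sqrt t\,\ell(t)(e_1+o(1))$.
\item[(ii)] Let $\Gamma\in C^2([0,\infty);\R^5)$, with $\Gamma''$ bounded and $\Gamma'(s)\to0$. There is a positive one-bubble solution with $z(t)-\Gamma(\ln t)\to0$.
\item[(iii)] There is a one-bubble solution with $|z(t)|\to\infty$ and $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
\begin{enumerate}
\item The conditions $\gamma_1,\gamma_2>\frac32$ are forced by $u_0\in\dot H^1$. Hence Theorem \ref{T1} decides escape for all finite-energy tails \eqref{tail}.
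\item The leading constants are those of \cite{HZ}, where the relative errors are small but are not shown to decay in $t$. In the range \eqref{HZ}, the bound in Theorem \ref{T1}(iii) is $t^{-\gamma_1/2}\jb{x/\sqrt t}^{-3}$. The bound in \cite{HZ} is $t^{-\gamma_1/2}\ln t\,\jb{x/\sqrt t}^{-2}$.
\item By Theorems \ref{T2} and \ref{T3}, the escape rate $\sqrt t\,(\ln t)^{-a}$ occurs if and only if $a>2$.
\item Every $C^2$ curve meets the hypothesis of Theorem \ref{T3}(ii) after a slow enough reparametrization. For instance, the path of $z$ can be dense in $\R^5$.
\end{enumerate}
\end{remark}

The formal laws $\frac d{dt}\la^{1/2}=A\Psi(0,t)$ and $\dot\xi=B\la^{3/2}\nabla\Psi(0,t)$, where $\Psi=e^{t\Delta}u_0$, are taken from \cite{HZ}. We justify them by modulation and energy estimates, in the line of \cite{CMR}, and we track the $L^2$ norm of the error as in \cite{H}. Subtracting a nonlinear radiation term and correcting the parameters by a linear functional of the error are also known devices; see \cite{J} and \cite{GNT}. The main new ingredients are a linear estimate that is uniform in the scale of the bubble, and its application to the part of the error that is odd about the moving center. The lacunary construction for Theorem \ref{T3}(iii) follows an idea of Pol\'a\v cik-Yanagida \cite{PY}, who produced peaks at prescribed places for supercritical exponents.

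The proof is arranged as follows. Section \ref{S2} introduces the decomposition and states the linear estimate. Sections \ref{S3} and \ref{S4} derive the laws for the scale and the center. Section \ref{S5} gives existence, and Section \ref{S6} proves the three theorems. The linear estimate is proved in Section \ref{S7}, and the pointwise remainder bound in the appendix.

\section*{Notations}
\begin{itemize}
\item $\|\cdot\|_q$ is the $L^q(\R^5)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ is the $L^2$ product. Also $\jb x=\sqrt{1+|x|^2}$ and $v^\pm(x)=\frac12(v(x)\pm v(-x))$.
\item $a\ls b$ means $a\le Cb$, and $a\sim b$ means $a\ls b\ls a$.
\item $\chi$ is a smooth radial cutoff with $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$.
\item A \emph{weight of order} $a\ge0$ is a positive function $\omega$ such that $t^a\omega$ is nondecreasing and $\omega/t$ is nonincreasing. Then $\omega+\eta$ is such a weight for every constant $\eta>0$.
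\item A positive function $H$ \emph{grows like a power} if $t^{-b}H$ is nondecreasing for some $b>0$. Then $\sum_{k\ge0}H(2^{-k}t)\ls H(t)$.
\item We freely use the inequalities $\|v\|_{10/3}+\||x|^{-1}v\|\ls\|\nabla v\|$ and $\|v\|_{10}+\||x|^{-2}v\|\ls\|\Delta v\|$, as well as $\|v\|_{\dot H^{-2\nu}}\ls\|v\|_q$ for $\frac1q=\frac12+\frac{2\nu}5$, $0<\nu<\frac12$.
\end{itemize}

\section{Decomposition and outer solution}\label{S2}

We use the following standard facts; see \cite{W,BC,CMR,H} for (F1)--(F3) and \cite{BE} for (F4).
\begin{itemize}
\item[(F1)] The problem is locally well posed in $\dot H^1$ and in $\dot H^1\cap L^\infty$. If the maximal time $T$ is finite, $\|u(t)\|_\infty$ is unbounded as $t\to T$. One has $u_t,\Delta u\in L^2_{\rm loc}([0,T);L^2)$ and $u_t\in C((0,T);H^1)$. The energy $E(u)=\frac12\|\nabla u\|^2-\frac3{10}\int|u|^{10/3}$ satisfies $\frac d{dt}E(u)=-\|u_t\|^2$.
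\item[(F2)] A solution $\psi$ with small $\|\nabla\psi(0)\|$ is global and tends to $0$ in $\dot H^1$. The quantities $\|\nabla\psi\|$, $t^{3/4}\|\psi\|_\infty$ and $\|\Delta\psi\|_{L^2_tL^2_x}$ are $\ls\|\nabla\psi(0)\|$, and $\|\psi_t\|\ls\|\Delta\psi\|$.
\item[(F3)] If $u(0)-U$ is small in $\dot H^1$, then $u$ exists on $[0,2]$, and $u(t)-U$ is small in $C_b^2(\R^5)$ for $1\le t\le2$.
\item[(F4)] The kernel of $\Delta+f'(U)$ in $\dot H^1$ is spanned by $Z_1,\dots,Z_6$.
\end{itemize}

Let $u$ be a solution and $\psi$ a small solution. While $u-\psi$ is close to the manifold of bubbles, the nearest-point projection in $\dot H^1$ gives $C^1$ parameters $\la,\xi$. With
\[
y=\frac{x-\xi}\la,\quad Q=U_{\la,\xi},\quad V=f'(Q),\quad L=\Delta+V,\quad\Z_j=\la^{-5/2}Z_j(y),\quad c=(\dot\xi,\dot\la),
\]
we have
\begin{gather}
u=Q+\psi+\phi,\qquad(\phi,V\Z_j)=0\quad(1\le j\le6),\label{orth}\\
\phi_t=L\phi+W\phi+\textstyle\sum_jc_j\Z_j+g,\label{phi}
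\end{gather}
where $W=\int_0^1f'(Q+\psi+r\phi)\,dr-V$ and $g=f(Q+\psi)-f(Q)-f(\psi)$. Since $|W|\ls(Q+|\psi|+|\phi|)^{1/3}(|\psi|+|\phi|)$ and $|g|\ls(Q+|\psi|)^{4/3}|\psi|$,
\begin{equation}\label{Wb}
\|W\|_{5/2}\ls\|\psi\|_{10/3}+\|\phi\|_{10/3},\qquad\|W\|_5\ls\|\psi\|_{10}+\|\phi\|_{10},\qquad\|g\|\ls\|\Delta\psi\|.
\end{equation}
Multiplication by $V$ is compact from $\dot H^2$ to $L^2$. A solution $v\in\dot H^2$ of $Lv=0$ lies in $\dot H^1$, because $Vv\in L^{10/7}$. So (F4) and scaling give
\begin{equation}\label{coer}
\|\Delta v\|\sim\|Lv\|\qquad\text{if }(v,V\Z_j)=0\text{ for all }j .
\end{equation}
Differentiating $(\phi,\la^2V\Z_j)=0$ gives a linear system for $c$. Its matrix is within $O(\|\nabla\phi\|)$ of a fixed positive diagonal matrix, and its right side is $-(u_t-\psi_t,\la^2V\Z_j)$. We estimate $u_t-\psi_t=L\phi+W\phi+g$ in $\dot H^{-1}$ and in $L^2$, and use \eqref{Wb} and \eqref{coer}. This gives
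\begin{equation}\label{basic}
\la|c|\ls\|\nabla\phi\|+\|\nabla\psi\|,\qquad\|\Delta\phi\|+\|\phi_t\|+|c|\ls\|u_t\|+\|\Delta\psi\|.
\end{equation}

Fix an initial time $t_0\ge1$. Put $I_t=[\max\{t_0,t/2\},t]$ and $[a]_t=\|a\|_{L^2(I_t)}$. We work with the scale-invariant quantities
\[
\kappa=\la^{1/2}t^{-1/4},\qquad d=|\xi|t^{-1/2},\qquad\N(t)=\sup_{s\in I_t}\big(\|\nabla\phi\|+s^{-1/2}\|\phi\|\big)+\big[\|\Delta\phi\|+|c|\big]_t .
\]
Let $T\le\infty$ be the maximal time of $u$. We say that $(u,\psi)$ is \emph{$\delta$-trapped} if \eqref{orth} holds on $[t_0,T)$ and
\[
\N+\kappa+d+\la|c|+\|\nabla\psi\|\le\delta\quad\text{on }[t_0,T).
\]
For small $\delta$, (F3) then gives $\la^2\le T-t$. Applied from the time $t-2\la(t)^2$, whenever this is at least $t_0$, it also gives
\begin{equation}\label{C2}
\big\|\la(t)^{3/2}u(\xi(t)+\la(t)\,\cdot\,,s)-U\big\|_{C^2_b}=o_\delta(1)\qquad\text{for }t-\la(t)^2\le s\le t .
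\end{equation}

\begin{lemma}\label{trap}
Let $u$ be a one-bubble solution. For large $R$, let $\psi$ be the solution with datum $\psi_0=(1-\chi(\cdot/R))u_0$. For each $\delta>0$, the pair $(u,\psi)$ is $\delta$-trapped if $t_0$ is large. Moreover $(u-\psi)(t_0)$ has Gaussian decay.
\end{lemma}

\begin{proof}
For large $R$, (F2) applies to $\psi$. On finite time intervals $u-\psi$ solves a heat equation with bounded potential and compactly supported datum, which gives the decay. The decomposition holds for large $t$, and $\|\nabla\phi\|+\|\nabla\psi\|\to0$. Since $E(u(t))\to E(U)$, \eqref{basic} shows that $\|\Delta\phi\|+\|\phi_t\|+|c|$ is square integrable at infinity. Hence $\la+|\xi|+\|\phi\|=o(\sqrt t)$.
\end{proof}

We next state the linear estimate, whose proof is in Section \ref{S7}. Given $\nu$, write $\|F\|_*=\|F\|+t^{-\nu}\|F\|_{\dot H^{-2\nu}}$.

\begin{proposition}\label{lin}
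Let $0<\nu<\frac12$ and $0\le a<\nu+\frac12$. Let $(u,\psi)$ be $\delta$-trapped, with $\delta$ small in terms of $\nu$ and $a$. Form $V,L,\Z_j$ with $(\la,\xi)$ or with $(\la,0)$. Suppose $\varphi\in L^2_{\rm loc}([t_0,T);H^2)\cap H^1_{\rm loc}([t_0,T);L^2)$ satisfies
\[
\varphi_t=L\varphi+\mathcal W\varphi+\textstyle\sum_jb_j(t)\Z_j+F,\qquad(\varphi,V\Z_j)=0,\qquad\|\mathcal W\|_{5/2}\ls\delta,
\]
with $b_6=0$ if $\nu\ge\frac14$. Define $\N_\varphi$ like $\N$, with $(\varphi,b)$ in place of $(\phi,c)$, and assume that it is bounded. Then for every weight $\omega$ of order $a$,
\[
\sup_t\frac{\N_\varphi(t)}{\omega(t)}\le C_{\nu,a}\Big(\frac{\mathcal I_\varphi}{\omega(t_0)}+\sup_t\frac{[\|F\|_*]_t}{\omega(t)}\Big),\qquad
\mathcal I_\varphi=\Big\{t^{-1/2}\|\varphi\|_*+\Big(2\|\nabla\varphi\|^2-\int V\varphi^2\Big)_+^{1/2}\Big\}_{t=t_0}.
\]
\end{proposition}

The even and odd parts of the tail will be measured separately.

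\begin{definition}
Let $\ep_\pm(t)$ be positive, nonincreasing and tend to $0$. Assume that, for some $\sigma\in(0,\frac14)$, the functions $t^{1/4-\sigma}\ep_+$ and $t^{1/2-\sigma}\ep_-/\ep_+$ are nondecreasing for large $t$. Put $\ep=\ep_++\ep_-$ and $w_\pm(r)=\ep_\pm(r^2)r^{-3/2}$. We call $\ep_\pm$ envelopes of $v$ if $|v^\pm(x)|\le w_\pm(|x|)$ for large $|x|$.
\end{definition}

Then $\ep_-$ is a weight of order $\frac34-2\sigma$, $\ep$ is a weight of order $\frac34$, and $t^{1/4}\ep^\sigma\ep_+$ grows like a power.

\begin{lemma}\label{outer}
Let $v$ have envelopes $\ep_\pm$, let $\psi$ be the solution with datum $\psi_0=(1-\chi(\cdot/R))v$, and put $\rho=R+\sqrt t+|x|$. For large $R$, with constants independent of $R$,
\begin{equation}\label{o1}
|\psi^\pm|\ls w_\pm(\rho),\qquad|\psi^\pm-e^{t\Delta}\psi_0^\pm|\ls\ep(\rho^2)^\sigma w_\pm(\rho).
\end{equation}
For $t\ge R^2$ and $k=1,2$,
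\begin{equation}\label{o2}
|\nabla^k\psi^\pm|\ls t^{-k/2}w_\pm(\rho),\qquad|\nabla(\psi^--e^{t\Delta}\psi_0^-)|\ls t^{-5/4}\ep(t)^\sigma\ep_-(t).
\end{equation}
\end{lemma}

\begin{proof}
If $w$ is nonincreasing and $r^\gamma w$ is nondecreasing for some $\gamma\in(0,5)$, then
\begin{equation}\label{heat}
e^{(t-s)\Delta}\big[w(R+\sqrt s+|\cdot|)\big](x)\ls w(\rho),\qquad0\le s\le t.
\end{equation}
Indeed, $w(r)\le w(\rho)(1+(\rho/r)^\gamma)$ reduces this to $w=r^{-\gamma}$. In that case the left side is bounded both by $(R+\sqrt s)^{-\gamma}$ and by $C(\sqrt{t-s}+|x|)^{-\gamma}$. The estimate applies to $w_\pm$ and to $\ep(r^2)^\sigma r^{-2}w_\pm$.

As $f$ is odd, $f(\psi)^\pm=a_\pm\psi^\pm$ with $a_\pm=\frac12\int_{-1}^1f'(\psi^\mp+r\psi^\pm)\,dr$. On the set $\{|\psi^\pm|\le Cw_\pm(\rho)\}$ we therefore have $|f(\psi)^\pm|\ls\ep(R^2)\ep(\rho^2)^\sigma\rho^{-2}w_\pm(\rho)$. By \eqref{heat} and $t\le\rho^2$, the Duhamel map preserves this set and is a contraction for the norm $\sup\rho^{3/2}|\psi|$. This proves \eqref{o1}.

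Now rescale the cylinder $B_{\sqrt t}(x)\times(t/2,t]$ to unit size. There $t^{3/4}\psi$, and hence $ta_\pm$, is bounded and locally H\"older continuous. Interior Schauder and gradient estimates give \eqref{o2}.
\end{proof}

\section{Leading term of $\la$}\label{S3}

In this section $\nu=\frac18$.

\begin{proposition}\label{scale}
Let $(u,\psi)$ be $\delta$-trapped. Let $\ep_+\le\ep\le\delta$, where $\ep$ and $\ep_+^2$ are weights of orders $\frac34$ and $\frac12-2\sigma$ respectively, and assume
\begin{equation}\label{hyp}
t^{3/4}\|\psi\|_\infty+t^{5/4}\|\nabla\psi\|_\infty\ls\ep,\qquad t^{3/4}|\psi(0,t)|\ls\ep_+ .
\end{equation}
If $\delta$ is small in terms of $\sigma$ and the constants in \eqref{hyp}, then for $t_0\le t<T$ and $s\in I_t$,
\begin{equation}\label{sc}
\kappa^2+d+\N\ls\ep_+^2,\qquad\Big|\la(t)^{1/2}-\la(s)^{1/2}-A\int_s^t\psi(0,r)\,dr\Big|\ls t^{1/4}\ep\,\ep_+ .
\end{equation}
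The constants in \eqref{sc} depend in addition only on an upper bound for $K_0=1+(\kappa^2+d+\mathcal I_\phi)\ep_+^{-2}\big|_{t=t_0}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the source.} Treating $|\psi|\le Q$ and $|\psi|>Q$ separately, we find $|g-V\psi|\ls Q|\psi|^{4/3}$. Also $|\psi-\psi(0,t)|\ls t^{-3/4}\ep\,(d+\kappa^2|y|)$. Hence, with $G=\ep_++\ep(\kappa+d)$,
\begin{equation}\label{src}
|g-V\psi(0,t)|\ls\la^{-2}\jb y^{-3}t^{-3/4}\ep(\kappa+d),\qquad\|g\|_*\ls t^{-1/2}\kappa G .
\end{equation}
The second bound uses $\jb y^{-3}\in L^{20/11}\subset\dot H^{-1/4}$.

\textbf{Step 2: the increment of $\la^{1/2}$.} Let $Y=\la^{-3}Z_6(y)$. Since $LY=0$, \eqref{phi} gives
\[
\frac d{dt}(\phi,Y)=2\|Z_6\|^2\frac d{dt}\la^{1/2}+(g,Y)+(W\phi,Y)+(\phi,Y_t).
\]
By \eqref{src} and $\int f'(U)Z_6=-\frac32\int U^{7/3}$,
\[
(g,Y)=-\tfrac32\psi(0,t)\textstyle\int U^{7/3}+O\big(t^{-3/4}\ep(\kappa+d)\big).
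\]
We have $|Y|\ls|x-\xi|^{-3}$. Because $3Z_6+y\cdot\nabla Z_6=O(\jb y^{-5})$, we also have $|Y_t|\ls|c|\,|x-\xi|^{-4}$. Split the integrals at $|x-\xi|=\sqrt t$ and put $X=\|\Delta\phi\|+t^{-1}\|\phi\|$. Then
\begin{gather*}
|(\phi,Y)|\ls t^{1/4}\|\nabla\phi\|+t^{-1/4}\|\phi\|,\qquad|(\phi,Y_t)|\ls t^{1/4}|c|X,\\
|(W\phi,Y)|\ls t^{1/4}\|W\phi\|_{10/3}+t^{-1/4}\|W\phi\|\ls t^{1/4}(X+t^{-1/2})X .
\end{gather*}
The last step uses \eqref{Wb} and $\|\psi\|_{10}\le\|\psi\|_{10/3}^{1/3}\|\psi\|_\infty^{2/3}\ls t^{-1/2}$. Since $[X+|c|]_t\ls\N\le1$, integration over $[s,t]\subset I_t$ yields
\begin{equation}\label{inc}
\Big|\la(t)^{1/2}-\la(s)^{1/2}-A\int_s^t\psi(0,r)\,dr\Big|\ls t^{1/4}\Big(\N(t)+\sup_{I_t}\ep(\kappa+d)\Big).
\end{equation}
Also $|\xi(t)-\xi(s)|\le\sqrt t\,\N(t)$.

\textbf{Step 3: closing the estimates.} Let $\omega=\ep_++\eta$ with $\eta>0$, and let $K=\sup(\kappa+d)/\omega$, which is finite. Then $\kappa G\ls\delta(1+K)\omega$, so Proposition \ref{lin} gives $\N\ls(K_0+\delta K)\omega$. The function $t^{1/4}\omega$ grows like a power. Summing the increments of $\la^{1/2}$ and $\xi$ over dyadic intervals, we obtain $K\ls K_0+\delta K$. Letting $\eta\to0$ gives $\kappa+d\ls K_0\ep_+$.

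Now $\kappa G\ls\ep_+^2$, and Proposition \ref{lin} with $\omega=\ep_+^2$ gives $\N\ls\ep_+^2$. Since $\sqrt t\,\ep_+^2$ grows like a power, $d\ls\ep_+^2$. Inserting these bounds into \eqref{inc} finishes the proof.
\end{proof}

\section{Leading term of $\xi$ and location of the maximum point}\label{S4}

Let $u,\psi$ be as in Lemma \ref{trap}, and assume the hypotheses of Proposition \ref{scale}. We pass to the moving frame. In this section $Q,V,L,\Z_j$ are centered at $0$, and
\[
\tilde\phi=\phi(\xi+\cdot),\qquad\tilde\psi=\psi(\xi+\cdot),\qquad\varphi=\tilde\phi^- .
\]
The odd part of \eqref{phi} reads
\begin{equation}\label{odd}
\varphi_t=L\varphi+W_1\varphi+\sum_{j\le5}\dot\xi_j\Z_j+\dot\xi\cdot\nabla\tilde\phi^++W_2\tilde\psi^-,
\end{equation}
where
\[
W_1=\frac12\int_{-1}^1f'\big(Q+\tilde\psi^++\tilde\phi^++r(\tilde\psi^-+\varphi)\big)dr-V,\qquad W_2=V+W_1-\frac12\int_{-1}^1f'(\tilde\psi^++r\tilde\psi^-)\,dr .
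\]
The function $\varphi$ satisfies all six orthogonality conditions. We define $\N_\varphi$ with $b=(\dot\xi,0)$, so that $\N_\varphi\le\N$. Put $\hat\psi=|\tilde\psi^+|+|\tilde\psi^-|$, $\hat\phi=|\tilde\phi^+|+|\varphi|$ and $W'=(Q+\hat\psi+\hat\phi)^{1/3}\hat\phi$. Then
\begin{equation}\label{W12}
\begin{gathered}
|W_1|\ls W'+Q^{1/3}\hat\psi+\hat\psi^{4/3},\qquad|W_2-V|\ls W'+Q\hat\psi^{1/3}\ls W'+t^{-1/4}Q,\\
\|W_1\|_{5/2}\ls\delta,\qquad\|W'\|_5\ls\|\Delta\phi\|,\qquad\|W'+t^{-1/4}Q\|\ls\|\phi\|_{5/2}+t^{-1/4}\la\ls t^{1/4}(\N+\kappa^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{centre}
For large $t$, the function $u(\cdot,t)$ has a unique maximum point $z(t)$, and $\|u(t)\|_\infty\sim\la^{-3/2}$. Let $\beta,p$ be weights with $\N+\kappa^2+\kappa G\ls\beta$ and $|\tilde\psi^-|\ls p\,t^{-5/4}|x|$. Then for large $t$ and $t/2\le s\le t$,
\[
|z(t)-\xi(t)|+\Big|\xi(t)-\xi(s)+\|Z_1\|^{-2}\int_s^t(V\tilde\psi^-,\nabla Q)\,dr\Big|\ls\sqrt t\,\beta\,(\N_\varphi+\beta p).
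\]
\end{lemma}

\begin{proof}
Testing \eqref{odd} with $\Z_j=\partial_jQ$ gives
\[
\frac d{dt}(\varphi,\Z_j)=\|Z_1\|^2\dot\xi_j+(V\tilde\psi^-,\Z_j)+(\varphi,\partial_t\Z_j)+\big(\dot\xi\cdot\nabla\tilde\phi^++W_1\varphi+(W_2-V)\tilde\psi^-,\Z_j\big).
\]
Integration by parts shows $|(\varphi,\Z_j)|\ls\la\|\nabla\varphi\|$ and $|(\varphi,\partial_t\Z_j)|\ls|\dot\la|\|\nabla\varphi\|$. The drift term is $O(|\dot\xi|\|\nabla\phi\|)$. From $Q^{1/3}\ls\la^{1/2}/|x|$ and \eqref{hyp} we get $|W_1|\ls W'+t^{-1/2}\kappa G|x|^{-1}+t^{-1}$. Since $\|\Z_j\|\sim1$, $|x||\Z_j|\ls Q$ and $\|Q\|\sim\la$, Hardy's inequality and \eqref{W12} give
\[
|(W_1\varphi,\Z_j)|\ls(\|\Delta\phi\|+t^{-1/2}\beta)\|\nabla\varphi\|,\qquad|((W_2-V)\tilde\psi^-,\Z_j)|\ls t^{-1/2}\beta^2p .
\]
Now $[|\dot\xi|]_t\le\N_\varphi$ and $[|\dot\la|+\|\Delta\phi\|]_t\ls\beta$. Integrating in time proves the bound on the increment of $\xi$.

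The maximum of $U$ is unique and nondegenerate. So \eqref{C2} gives the first assertion, together with $|z-\xi|\ls\la^{7/2}|\nabla u(\xi,t)|$. Freeze $\la=\la(t)$ and set
\[
w(x,r)=u(\xi(t)+x,r)-u(\xi(t)-x,r),\qquad t-\la^2\le r\le t.
\]
It solves a heat equation with potential $O(\la^{-2})$. We have $|\xi(t)-\xi(r)|\le\la\N_\varphi$ and $|\nabla u|\ls\la^{-5/2}$, so $w=2(\varphi+\tilde\psi^-)+O(\la^{-3/2}\N_\varphi)$. The interior gradient estimate yields
\[
\la^{5/2}|\nabla u(\xi(t),t)|\ls\sup_r\|w(r)\|_{L^{10/3}(B_\la)}\ls\N_\varphi+\kappa^5p .
\]
As $\la\ls\sqrt t\,\beta$, the bound on $z-\xi$ follows.
\end{proof}

\begin{proposition}\label{laws}
Let $u$ be a one-bubble solution whose datum has envelopes $\ep_\pm$, and let $\Psi=e^{t\Delta}u_0$. For large $t$ and $t/2\le s\le t$,
\begin{gather}
\la(t)^{1/2}=A\int_1^t\Psi(0,r)\,dr+O(\ep^\sigma\ep_+t^{1/4}),\label{law1}\\
|z(t)-\xi(t)|+\Big|\xi(t)-\xi(s)-B\int_s^t\la^{3/2}\nabla\Psi(0,r)\,dr\Big|\ls\ep^\sigma\ep_+^3\ep_-\sqrt t .\label{law2}
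\end{gather}
\end{proposition}

\begin{proof}
Lemma \ref{outer} verifies \eqref{hyp}. Since $u_0-\psi_0\in L^1$, it also gives
\[
\psi(0,t)=\Psi(0,t)+O(\ep^\sigma\ep_+t^{-3/4}),\qquad\nabla\psi(0,t)=\nabla\Psi(0,t)+O(\ep^\sigma\ep_-t^{-5/4}).
\]
Dyadic summation of \eqref{sc} proves \eqref{law1}. We now keep the constants of \eqref{sc} fixed and increase $t_0$, which makes $\delta$ as small as we need.

We have
\begin{equation}\label{split}
2\tilde\psi^-(x)=\psi^-(x+\xi)+\psi^-(x-\xi)+\int_{-1}^1\xi\cdot\nabla\psi^+(x+r\xi)\,dr .
\end{equation}
The sum of the first two terms is odd in $x$, and so is the integral. Therefore Lemma \ref{outer} gives
\[
|\tilde\psi^-|\ls(\ep_-+\ep_+d)\,t^{-3/4}\min\big\{|x|/\sqrt t,\ \jb{x/\sqrt t}^{-3/2}\big\}.
\]
By \eqref{W12} and $V\ls t^{1/4}|x|^{-1}Q$, it follows that
\[
|W_2\tilde\psi^-|\ls(\ep_-+\ep_+d)\,t^{-3/4}\jb{x/\sqrt t}^{-3/2}(W'+t^{-1/4}Q).
\]
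Take $\nu=\frac12-\sigma$. H\"older's inequality, with $\|\jb{x/\sqrt t}^{-3/2}\|_{5/(2\nu)}\sim t^\nu$, and interpolation give
\begin{equation}\label{osrc}
\sqrt t\,\|W_2\tilde\psi^-\|_*\ls\ep_+^2(\ep_-+\ep_+d),\qquad\|\dot\xi\cdot\nabla\tilde\phi^+\|_*\ls\delta|\dot\xi| .
\end{equation}

The function $\omega=\ep_+^{1+\sigma}\ep_-$ is a weight of order $1-2\sigma<\nu+\frac12$. Let $M=\sup\N_\varphi/(\omega+\eta)$, which is finite. Write $\sqrt t\,\omega=\ep_+^2H$ with $H=\sqrt t\,\ep_+^{\sigma-1}\ep_-$. The function $H$ grows like a power, so summing the increments of $\xi$ gives $|\xi|\ls|\xi(t_0)|+M(\delta H+\eta\sqrt t)$. Thus
\[
\ep_+d\ls(C_*+\delta M)\ep_+^\sigma\ep_-+\delta M\eta,\qquad C_*=|\xi(t_0)|/H(t_0).
\]
Since $Q$ is even, $\varphi(t_0)$ has Gaussian decay, and $\mathcal I_\varphi<\infty$. Proposition \ref{lin}, applied to \eqref{odd} with \eqref{osrc}, gives
\[
M\ls1+C_*+\mathcal I_\varphi/\omega(t_0)+\delta M .
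\]
Letting $\eta\to0$, we conclude that $\N_\varphi\ls\ep_+^{1+\sigma}\ep_-$ and $\ep_+d\ls\ep_+^\sigma\ep_-$.

Lemma \ref{centre} therefore applies with $\beta=\ep_+^2$ and $p=\ep_-$, and its error is admissible in \eqref{law2}. Finally, \eqref{split} and \eqref{o2} give
\[
\tilde\psi^-=x\cdot\nabla\Psi(0,t)+O\big(\ep_-t^{-5/4}|x|(\ep^\sigma+|x|/\sqrt t)\big).
\]
We have $(Vx_i,\partial_jQ)=-\delta_{ij}\la^{3/2}\int U^{7/3}$, and $\int V|x|^k|\nabla Q|\ls\la^{k+1/2}$ for $k=1,2$. This proves \eqref{law2}.
\end{proof}

\section{Threshold solutions}\label{S5}

Let $\Psi_0$ be $C^1$ for large $|x|$, with envelopes $\ep_\pm$ such that
\[
|\nabla\Psi_0|\ls\ep(|x|^2)|x|^{-5/2},\qquad\delta_R^2:=\int_{R^2}^\infty\ep^2\,\frac{dt}t<\infty .
\]
Set $t_0=R^2$, $\la_0=\ep_+(t_0)^2R$ and $\psi_0=(1-\chi(\cdot/R))\Psi_0$. Then $\|\nabla\psi_0\|+\ep(t_0)\ls\delta_R$. Let $\psi$ and $u$ be the solutions with
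\[
\psi(t_0)=\psi_0,\qquad u(t_0)=(1+\alpha)U_{\la_0,0}+\psi_0 .
\]
After a shift in time, $u$ solves \eqref{eq} with $u_0=\Psi_0+O(|x|^{-3})$ at infinity, and $u_0$ has envelopes $2\ep_\pm$. The solution inherits the rotation and reflection symmetries of $\Psi_0$. It is positive if $\Psi_0\ge0$ for $|x|\ge R$ and $\alpha>-1$.

\begin{proposition}\label{exist}
There is $M_1>0$ such that, for large $R$, exactly one $\alpha\in[-M_1\delta_R,M_1\delta_R]$ gives $E(u(t))\ge E(U)$ on all of $[t_0,T)$. For this $\alpha$, the pair $(u,\psi)$ is $\delta$-trapped, with $\delta\to0$ as $R\to\infty$, and
\begin{equation}\label{thr}
\Big|\la(t)^{1/2}-\la_0^{1/2}-A\int_0^{t-t_0}(e^{r\Delta}\psi_0)(0)\,dr\Big|\ls\ep^\sigma\ep_+t^{1/4}\qquad(t_0\le t<T).
\end{equation}
If $T=\infty$, then $u$ is a one-bubble solution. This is the case when $\Psi_0^+(x)\gtrsim w_+(|x|)$ for large $|x|$. The constants are independent of $R$. Among functions $\Psi_0$ with the same bounds, the constants and the required size of $R$ are uniform, and $\alpha$ depends continuously on $\psi_0\in\dot H^1$.
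\end{proposition}

\begin{proof}
\textbf{Step 1: shooting.} We use the potential well of Payne-Sattinger \cite{PS}. By the sharp Sobolev inequality, $\|\nabla v\|=\|\nabla U\|$ implies $E(v)\ge E(U)$. So once $E(u)<E(U)$, the sign of $\|\nabla u\|-\|\nabla U\|$ no longer changes. The values of $\alpha$ for which this happens, with one sign or the other, form two disjoint open sets. Moreover
\[
E(u(t_0))=E(U)-\tfrac23\alpha^2\|\nabla U\|^2+O(|\alpha|\delta_R+\delta_R^2+|\alpha|^3).
\]
For large $M_1$ and then large $R$, these sets contain $M_1\delta_R$ and $-M_1\delta_R$ respectively. Some intermediate $\alpha$ lies in neither set.

\textbf{Step 2: trapping.} For any such $\alpha$, we have $\int_{t_0}^T\|u_t\|^2\ls\delta_R^2$. At time $t_0$, $\phi=\alpha Q$. As long as $\|\nabla\phi\|$ stays small, \eqref{basic} and (F2) give $\int(\|\Delta\phi\|+\|\phi_t\|+|c|)^2\ls\delta_R^2$. Hence
\[
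\|\nabla\phi(t)\|^2\le\|\nabla\phi(t_0)\|^2+2\int_{t_0}^t\|\Delta\phi\|\|\phi_t\|\ls\delta_R^2,\qquad\la+|\xi|+\|\phi\|\ls\delta_R\sqrt t .
\]
By continuity, the pair is trapped up to time $T$.

Lemma \ref{outer}, shifted in time by $t_0$, gives \eqref{hyp}; on $[t_0,2t_0]$ the gradient bound follows instead from Duhamel's formula and the bound on $\nabla\psi_0$. Since $\int VQ^2=\frac73\|\nabla Q\|^2$, the second term of $\mathcal I_\phi$ vanishes. So $\mathcal I_\phi\ls\kappa(t_0)^2=\ep_+(t_0)^2$ and $K_0\ls1$. Now \eqref{sc} and \eqref{o1} give \eqref{thr}. If $T=\infty$, then $\|\nabla\phi\|+\|\nabla\psi\|\to0$ by \eqref{sc} and (F2).

Suppose $\Psi_0^+\gtrsim w_+$. The integrand in \eqref{thr} is then nonnegative, and it is $\gtrsim\ep_+(r)r^{-3/4}$ for $r\ge t_0$. Also $\la_0^{1/2}=\ep_+(t_0)t_0^{1/4}$. Therefore $\la^{1/2}\gtrsim\ep_+t^{1/4}$ on $[t_0,T)$ when $R$ is large. As $\la^2\le T-t$, we get $T=\infty$.

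\textbf{Step 3: uniqueness.} Suppose that $\alpha<\alpha'$ both qualify. By comparison, $w=u'-u>0$, so $\|(Q-Q')_+\|_{10/3}\ls\delta_R$. This forces $\la\sim\la'$, and hence $T=T'$. Let $\vartheta=(U-k)_+^2$. On $\{U>k\}$,
\[
(\Delta+f'(U))\vartheta=2|\nabla U|^2+\tfrac13U^{4/3}(U-k)(U-7k).
\]
For small fixed $k$ this has a positive lower bound, since $|\nabla U|^2\sim k^{8/3}\gg k^{10/3}$ where $k\le U\le7k$.

Let $J=\la^{-7/2}\int w\,\vartheta(y)\,dx$, so that $0<J\ls\|w\|_{10/3}\ls1$. For $t$ near $T$, \eqref{C2} and convexity give $f(u')-f(u)\ge(V-o_\delta(1)\la^{-2})w$ on the support of $\vartheta(y)$. Together with $\la|c|\le\delta$, this yields $\dot J\gtrsim\la^{-2}J$. That is impossible, because $\la^2\le\min\{t,T-t\}$ implies $\int^T\la^{-2}dt=\infty$.

Finally, the condition $E(u(t))\ge E(U)$ on $[t_0,T)$ is closed in $(\alpha,\psi_0)$. So uniqueness implies continuous dependence.
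\end{proof}

\section{Completion of the proofs}\label{S6}

\subsection{Proof of Theorem \ref{T1}}
First let $\gamma_2<\gamma_1+1$. For small $\sigma$, the functions $\ep_+=Ct^{(3-2\gamma_1)/4}$ and $\ep_-=Ct^{(3-2\gamma_2)/4}$ are envelopes of any datum satisfying \eqref{tail}, and $\ep_+^3\ep_-\sqrt t\sim t^m$. Existence follows from Proposition \ref{exist}. By scaling,
\[
\Psi(0,t)=C_1(\gamma_1)t^{-\gamma_1/2}+O(t^{-3/2}),\qquad\nabla\Psi(0,t)=c_\sharp C_2(\gamma_2)t^{-(\gamma_2+1)/2}e_1+O(t^{-2}).
\]
So \eqref{law1} gives (i). Then \eqref{law2} gives $z-\xi=O(t^{m-\theta})$ and
\[
\xi(t)-\xi(s)=c_\sharp BC_2(\gamma_2)D^{3/2}e_1\int_s^tr^{m-1}dr+O(t^{m-\theta}),\qquad t/2\le s\le t .
\]
If $m>0$, we take $\theta<m$ and sum over the dyadic intervals below $t$. If $m\le0$, the errors are summable, and we sum over the intervals above $t$. This proves (ii).

If $\gamma_2\ge\gamma_1+1$, form $\ep_-$ with an exponent $\gamma_2'$ slightly below $\gamma_1+1$. Existence and (i) are unchanged. The dyadic increments of $z$ and $\xi$ are summable, because $3\gamma_1+\gamma_2'>7$. If $\gamma_1\ge2$, use the exponents $\gamma_2'=\min\{\gamma_2,2\}$ and $\gamma_1'$ slightly below $2$. Again $3\gamma_1'+\gamma_2'>7$, so $z$ converges. Part (iii) is proved in Appendix \ref{App}.\qed

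\subsection{Proof of Theorem \ref{T2}}
Take $\psi$ from Lemma \ref{trap}. On $[t/2,t]$ it solves a heat equation with potential $O(1/t)$. Smoothing from $L^{10}$ and averaging over the starting time give
\[
t^{3/4}\|\psi(t)\|_\infty+t^{5/4}\|\nabla\psi(t)\|_\infty\ls\Big(\int_{t/2}^t\|\Delta\psi\|^2\Big)^{1/2}.
\]
Define
\[
a_k=2^{-k}+\Big(\int_{2^{k-1}}^{2^{k+1}}\|\Delta\psi\|^2\Big)^{1/2},\qquad\ep(t)=\sum_{k\ge0}a_k\min\{2^{-k}t,2^k/t\}^{1/16}.
\]
Then $t^{1/16}\ep$ is nondecreasing and $t^{-1/16}\ep$ is nonincreasing. By (F2) and Young's inequality, $\sum_k\ep(2^k)^2<\infty$. Proposition \ref{scale} with $\ep_+=\ep$ gives $\kappa+G\ls\ep$.

Let $\bar\kappa\gtrsim\kappa$ be any function for which $\beta=\bar\kappa\ep$ is a weight of order $\frac12$. Then $\kappa^2+\kappa G\ls\beta$. By \eqref{src} and Proposition \ref{lin}, also $\N_\varphi\le\N\ls\beta$. Further, $|(V\tilde\psi^-,\nabla Q)|\ls t^{-1/2}\kappa^3\ep\ls t^{-1/2}\beta^2$. Lemma \ref{centre} with $p=\ep$ now gives
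\begin{equation}\label{key}
|z(t)-z(s)|\ls\sqrt t\,\bar\kappa^2\ep^2,\qquad t/2\le s\le t .
\end{equation}

First take $\bar\kappa=\ep$. Since $\sqrt t\,\ep^4$ grows like a power, $|z(t)|\ls\sqrt t\,\ep^4$. This proves (i).

Next take $\bar\kappa=\bar\la^{1/2}t^{-1/4}$, where $\bar\la(t)=\sup_{s\ge t_0}\la(s)\min\{1,\sqrt{t/s}\}$. This choice is allowed, because $\bar\la$ is nondecreasing and $\bar\la/\sqrt t$ is nonincreasing. The right side of \eqref{key} becomes $\bar\la\ep^2$. If $\la$ is bounded, these increments are summable and $z$ converges.

If $\la$ is unbounded, then $\bar\la\to\infty$, and summation gives $|z(t)|=o(\bar\la(t))$. Since $\la=o(\sqrt t)$, the supremum defining $\bar\la(t)$ is attained at some $s_t$. We have $\la(s_t)\ge\bar\la(t)$, so $s_t\to\infty$. The two monotonicity properties of $\bar\la$ show that $\bar\la(s_t)=\la(s_t)$. Hence $|z(s_t)|/\la(s_t)\to0$. As $\|u\|_\infty\sim\la^{-3/2}$, (ii) follows.\qed

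\subsection{Proof of Theorem \ref{T3}}
\textbf{For (i).} Apply Proposition \ref{exist} to $\Psi_0=K\ell(|x|^2)^{1/4}|x|^{-3/2}(1+x_1/|x|)$, with $\ep_\pm=K\ell^{1/4}$. Write $C_i=C_i(\frac32)$. Slow variation of $\ell$ and dominated convergence give
\[
\Psi(0,t)=K(C_1+o(1))\ell^{1/4}t^{-3/4},\qquad\nabla\Psi(0,t)=K(C_2e_1+o(1))\ell^{1/4}t^{-5/4}.
\]
Proposition \ref{laws} yields $\la^{1/2}=(4AKC_1+o(1))(t\ell)^{1/4}$, and then $z=(2B(4AC_1)^3C_2K^4e_1+o(1))\sqrt t\,\ell$. Choose $K$ to make the coefficient equal to $1$.

\textbf{For (ii).} Extend $\Gamma$ to a $C^1$ curve on $\R$ with bounded derivative. Let $D$ and $C_2$ correspond to $\gamma_1=\gamma_2=\frac74$, and set
\[
\Psi_0=|x|^{-7/4}\Big(1+K\frac x{|x|}\cdot\Gamma'(\ln|x|^2)\Big),\qquad K=(BC_2D^{3/2})^{-1},\qquad\ep_\pm=Ct^{-1/8}.
\]
This function is positive for large $|x|$, and Proposition \ref{exist} applies. By \eqref{law1}, $\la=Dt^{1/4}(1+O(t^{-\theta}))$. In polar coordinates one finds
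\[
\nabla\Psi(0,t)=KC_2t^{-11/8}\int_\R\Gamma'(\ln t+s)\,d\pi(s)+O(t^{-2}).
\]
Here $\pi$ is the image under $a\mapsto\ln|a|^2$ of the probability measure proportional to $e^{-|a|^2/4}|a|^{-3/4}da$. The errors in \eqref{law2} are $O(t^{-\sigma/8})$ and thus summable. Hence
\[
z(t)=z_*+\int_\R\Gamma(\ln t+s)\,d\pi(s)+o(1)=z_*+\Gamma(\ln t)+o(1),
\]
since $\pi$ has a finite first moment and $\Gamma'\to0$. A translation removes $z_*$.

\textbf{For (iii).} Fix a smooth radial function $\chi_0\not\equiv0$ with $0\le\chi_0\le1$, supported in $\{1\le|x|\le2\}$. Consider the solutions of Proposition \ref{exist} for
\[
\Psi_0=|x|^{-7/4}\Big(1+\frac{x_1}{|x|}-\sum_{k\ge1}b_k\chi_0(x/R_k)\Big),\qquad0\le b_k\le\bar b,\quad R_{k+1}\ge M^2R_k,\quad R_0=R,
\]
with $\ep_\pm=(1+\bar b)t^{-1/8}$. Let $H(s)=A\int_0^s\big(e^{r\Delta}(|x|^{-7/4}\chi_0)\big)(0)\,dr$, so that $0<H(s)\ls\min\{s,1\}$ for $s>0$. By \eqref{thr},
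\[
\la(t)^{1/2}=P(t)-\sum_kb_kR_k^{1/4}H\Big(\frac{t-t_0}{R_k^2}\Big)+o_R(1)t^{1/8},\qquad c_0t^{1/8}\le P(t)\le\la_0^{1/2}+C_0t^{1/8},
\]
where $c_0,C_0>0$ are absolute constants and $o_R(1)\to0$ as $R\to\infty$. Fix $\bar b=(C_0+2)/H(1)$, and then fix $R$ and $M$ large. Put $S_k=MR_k^2$ and $J_k=[R_k^2/M,S_k]$. The terms of the sum with $t\notin J_k$ add up to $O(\bar bM^{-1/8}t^{1/8})$. We obtain two facts.
\begin{itemize}
\item[(a)] $\la^{1/2}\ge\frac12c_0t^{1/8}$ for all $t<T$ outside the intervals $J_k$ with $b_k\ne0$. In particular, if $b_j=0$ for $j>k$, then $T>S_k$ implies $T=\infty$.
\item[(b)] If some $b_k=\bar b$, then $T<\infty$, since the formula for $\la^{1/2}$ is negative at $t=t_0+R_k^2$.
\end{itemize}

We choose the parameters by induction, starting from $k=0$. Suppose $R_j,b_j$ are fixed for $j\le k$. Suppose also that, when all later $b_j$ vanish, $u$ is global and $\|u(s_j)\|_\infty>j$ at some times $s_j\le S_j$, for $1\le j\le k$. The later terms change $\psi_0$ by $O(R_{k+1}^{-1/4})$ in $\dot H^1\cap L^\infty$. By the continuity of $\alpha$ and (F1), we can fix $R_{k+1}$ so large that these inequalities and $T>S_k$ hold for every choice of the remaining parameters.

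Now vary $b_{k+1}$, keeping $b_j=0$ for $j>k+1$. By (a) and (b), the values with $T=\infty$ form a relatively open subset of $[0,\bar b]$ that contains $0$ but not $\bar b$. Let $b^*>0$ be the least value outside this set. Its solution blows up, so $\|u(s_{k+1})\|_\infty>k+1$ at some time $s_{k+1}\le S_{k+1}$. For $b_{k+1}$ slightly below $b^*$, the solution is global and satisfies the same inequality. This completes the induction.

The resulting solution is global and unbounded, and it is a one-bubble solution by Proposition \ref{exist}. For it, $\nabla\Psi(0,t)=C_2(\frac74)t^{-11/8}e_1+O(t^{-2})$. So \eqref{law2} gives
\[
z_1(t)=BC_2(\tfrac74)\int^t\la^{3/2}r^{-11/8}dr+O(1).
\]
By (a), the integrand is $\gtrsim1/r$ on a set of infinite logarithmic measure. Thus $z_1(t)\to\infty$.\qed

\section{Linear theory}\label{S7}

This section uses only Section \ref{S2}.

\begin{proof}[Proof of Proposition \ref{lin}]
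We replace $\omega$ by $\omega+\eta$ and let $\eta\to0$ at the end. Then $M=\sup\N_\varphi/\omega$ is finite. Let $M_0=\mathcal I_\varphi/\omega(t_0)+\sup[\|F\|_*]_t/\omega(t)$ and $M'=M_0+(\delta^{4\nu}+\delta^{1/2})M$. It suffices to prove $M\ls M'$.

\textbf{Step 1: the coefficients.} Differentiate $(\varphi,\la^2V\Z_j)=0$. The term in which the derivative falls on $\la^2V\Z_j$ is $O(\la|c|\|\varphi\|_{10})$. Hence
\begin{equation}\label{b}
|b|+\|\varphi_t\|\ls\|\Delta\varphi\|+\|F\| .
\end{equation}

\textbf{Step 2: the $L^2$ norm.} Let $S=\varphi_t-\Delta\varphi$ and $\frac1q=\frac12+\frac{2\nu}5$. H\"older's and Sobolev's inequalities give
\begin{equation}\label{Lq}
\|V\varphi\|_q\ls\la^{2\nu}\|\Delta\varphi\|,\qquad\|\Z_j\|_q\ls\la^{2\nu},\qquad\|\mathcal W\varphi\|_q\ls\delta\|\Delta\varphi\|^{1-\nu}\|\varphi\|^\nu .
\end{equation}
For $j=6$ the middle bound requires $\nu<\frac14$. Since $\la^{2\nu}\le\delta^{4\nu}t^\nu$, we get $\big[s^{-\nu}\|S(s)\|_{\dot H^{-2\nu}}\big]_t\ls M'\omega(t)$. In Duhamel's formula we use $\|e^{r\Delta}v\|\ls r^{-\nu}\|v\|_{\dot H^{-2\nu}}$ and the Cauchy-Schwarz inequality on each interval $I_{2^{-k}t}$. As $\nu<\frac12$ and $a<\nu+\frac12$,
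\begin{equation}\label{L2}
t^{-1/2}\|\varphi(t)\|\ls(t_0/t)^{\nu+1/2}\mathcal I_\varphi+M'\sum_{k\ge0,\ 2^{-k}t>t_0}2^{-k(\nu+1/2)}\omega(2^{-k}t)\ls M'\omega(t).
\end{equation}

\textbf{Step 3: the dissipation.} Let $\mathcal B=-(L\varphi,\varphi)$. We have $L\Z_j=0$ and $|V_t|\ls\la|c|\,|x-\xi|^{-4}$, with $\xi$ replaced by $0$ in the second case of the proposition. Therefore
\begin{equation}\label{en}
\dot{\mathcal B}=-2\|L\varphi\|^2-2(L\varphi,\mathcal W\varphi+F)-\int V_t\varphi^2\le-\|L\varphi\|^2+C\delta\|\Delta\varphi\|^2+C\|F\|^2 .
\end{equation}
This inequality does not use orthogonality. Multiply it by $\zeta(s)^2$, where $\zeta$ is Lipschitz, integrate over $[t_0,s_1]$, and use $|\mathcal B|\le\|L\varphi\|\|\varphi\|$. This gives
\begin{equation}\label{cacc}
\big[\zeta^2\mathcal B\big]_{s=t_0}^{s=s_1}+\frac12\int_{t_0}^{s_1}\zeta^2\|L\varphi\|^2\le C\int_{t_0}^{s_1}\Big(\dot\zeta^2\|\varphi\|^2+\zeta^2\big(\delta\|\Delta\varphi\|^2+\|F\|^2\big)\Big).
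\end{equation}
Choose $0\le\zeta\le1$ with $\zeta=1$ on $I_t$, $\zeta=0$ after $2t$, and $|\dot\zeta|\ls1/t$. If $t>4t_0$, let $\zeta=0$ before $t/4$. Otherwise let $\zeta=1$ on $[t_0,t]$, and use $\mathcal B(t_0)\le\mathcal I_\varphi^2-\|\nabla\varphi(t_0)\|^2$.

If $2t<T$, take $s_1=2t$. If not, then $T<\infty$ and $\int^T\|\Delta\varphi\|^2<\infty$. We may then let $s_1\uparrow T$ along a sequence on which
\[
-\mathcal B\le\int V\varphi^2\ls\la^2\|\Delta\varphi\|^2\le(T-s_1)\|\Delta\varphi\|^2\to0 .
\]
In all cases, \eqref{coer}, \eqref{b} and \eqref{L2} give
\[
\big[\|\Delta\varphi\|+|b|+\|\varphi_t\|\big]_t\ls M'\omega(t),\qquad\|\nabla\varphi(t_0)\|\ls M'\omega(t_0).
\]

\textbf{Step 4: the gradient.} The oscillation of $\|\nabla\varphi\|^2$ on $I_t$ is at most $2\int_{I_t}\|\Delta\varphi\|\|\varphi_t\|\ls(M'\omega)^2$. For $t\le2t_0$ we combine this with the bound at $t_0$. For $t>2t_0$ we combine it with the average over $I_t$ of $\|\nabla\varphi\|^2\le\|\varphi\|\|\Delta\varphi\|$. Thus $\N_\varphi\ls M'\omega$.
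\end{proof}

\appendix
\section{Proof of Theorem \ref{T1}(iii)}\label{App}

We know that $\la\sim t^{2-\gamma_1}$ and $|\xi|+\|\phi\|\ls\la$. By \eqref{Wb}, \eqref{o1} and \eqref{sc}, $\|W\|_{5/2}\ls t^{-\theta}$. By \eqref{src}, $|g|\ls\la^{-2}\jb y^{-3}t^{-\gamma_1/2}$. Write $\phi_t-\Delta\phi=S_1+W\phi$. Then \eqref{b} and \eqref{Lq} give
\[
\|S_1\|_{\dot H^{-1/4}}\ls\la^{1/4}(\|\Delta\phi\|+t^{1-\gamma_1}),\qquad\|W\phi\|\ls t^{-\theta}\|\Delta\phi\| .
\]

\textbf{Step 1: short time intervals.} Let $h=\Lambda t^{4-2\gamma_1}$ with $\Lambda$ large; note that $h=o(t)$. For a large time $t_1$ put
\[
\omega=t^{1-\gamma_1}+\eta,\qquad N=\sup_{t\ge t_1}\frac1{\omega(t)}\Big(\frac1h\int_{t-h}^t\|\Delta\phi\|^2\Big)^{1/2}<\infty,\qquad\varsigma=\Lambda^{-1/8}+t_1^{-\theta}\ln t_1 .
\]
Fix $t\ge4t_1$. For $s\in[t-2h,t+h]$ write $\phi=\phi^1+\phi^2$, where $\phi^1(s)=e^{(s-t+3h)\Delta}\phi(t-3h)$. We use Duhamel's formula from $t/2$ for $\phi^1$ and from $t-3h$ for $\phi^2$, and cut the integrals into intervals of length comparable to $h$. This gives
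\begin{align*}
\|\Delta\phi^1(s)\|&\ls\frac{\|\phi(t/2)\|}t+\int_{t/2}^{t-3h}\Big(\frac{\|S_1\|_{\dot H^{-1/4}}}{(s-r)^{9/8}}+\frac{\|W\phi\|}{s-r}\Big)dr\ls(1+\varsigma N)\omega,\\
\|\phi^2(s)\|&\ls\int_{t-3h}^s\Big(\frac{\|S_1\|_{\dot H^{-1/4}}}{(s-r)^{1/8}}+\|W\phi\|\Big)dr\ls h(1+\varsigma N)\omega .
\end{align*}
Now $\phi^2_t=L\phi^2+\sum_jc_j\Z_j+F$ with $F=V\phi^1+W\phi+g$. Apply \eqref{cacc} to $\phi^2$, with $\zeta=1$ on $[t-h,t]$, $\zeta$ supported in $[t-2h,t+h]$, and $|\dot\zeta|\ls1/h$. By \eqref{coer}, $\|\Delta\phi\|\ls\|L\phi^2\|+\|\Delta\phi^1\|$. Hence
\[
\Big(\frac1h\int_{t-h}^t\|\Delta\phi\|^2\Big)^{1/2}\ls\big(1+(\varsigma+\delta^{1/2})N\big)\omega(t),
\]
with a constant independent of $\Lambda$ and $t_1$. Taking $\Lambda$ and then $t_1$ large makes $\varsigma+\delta^{1/2}$ as small as we wish. The contribution of $[t_1,4t_1]$ to $N$ is bounded independently of $\eta$, and therefore so is $N$. With \eqref{b} we conclude that
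\[
\int_{t-\la^2}^t(\|\Delta\phi\|+|c|)^2\ls\la^2t^{2-2\gamma_1}.
\]

\textbf{Step 2: pointwise bounds.} Choose $s\in[t-\la^2,t-\la^2/2]$ with $\|\phi(s)\|_{10}\ls t^{1-\gamma_1}$. By \eqref{C2}, the potential $V+W$ in \eqref{phi} is $O(\la^{-2})$. So
\[
\|\phi(t)\|_\infty\ls\la^{-1/2}\|\phi(s)\|_{10}+\int_s^t\big(\|g\|_\infty+\la^{-5/2}|c|\big)\ls t^{-\gamma_1/2}.
\]
In $\{|x|\ge\sqrt t\}$ we then have $|u-\psi|\ls t^{-\gamma_1/2}$, and $u-\psi$ solves a heat equation there with potential $o(1/t)$. For large times, $Ct^{(3-\gamma_1)/2}|x|^{-3}$ is a supersolution. For large $C$ it dominates $|u-\psi|$ on the parabolic boundary, by Lemma \ref{trap}. It also dominates $Q$ in this region. Therefore $|\phi|\ls t^{-\gamma_1/2}\jb{x/\sqrt t}^{-3}$.

Finally, let $\gamma=\min\{\gamma_1,\gamma_2\}$, so that $3<7\gamma/3<5$. By \eqref{o1} and \eqref{heat}, $|\psi-e^{t\Delta}u_0|\ls t\rho^{-7\gamma/3}+\rho^{-3}$. Adding the two bounds proves (iii).\qed

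\end{document}
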